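\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\n{\nabla}
\def\a{\alpha}
\def\be{\beta}
\def\De{\Delta}
\def\la{\lambda}
\def\si{\sigma}
\def\lan{\langle}
\def\ran{\rangle}
\def\R{\mathbb{R}}
\def\Sym{\mathrm{Sym}}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{A short proof of the Liu--Yang pinching theorem for compact minimal submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Yang showed that a compact minimal submanifold $M^n$ of a unit sphere is totally geodesic, a generalized Clifford torus or a Veronese manifold if the eigenvalues of its fundamental matrix satisfy $\la_1+\cdots+\la_n+\la_2\leq n$. We give a short proof for all dimensions and codimensions. A maximum principle produces a parallel bundle of traceless symmetric tensors, and elementary linear algebra determines this bundle. No moving frame computation and no classification of parallel submanifolds is needed.
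\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $M$ is a compact connected manifold without boundary, of dimension $n\geq 2$, minimally immersed in the unit sphere $S^{n+m}$ with second fundamental form $B$. Pinching theory for such submanifolds starts with the following theorem of J. Simons \cite{S}.

\begin{thm}
If $|B|^2\leq n/(2-\frac1m)$ on $M$, then either $B\equiv 0$ or equality holds at every point.
\end{thm}

Chern--do Carmo--Kobayashi \cite{C-D-K}, and Lawson \cite{L} for hypersurfaces, found the equality cases: the generalized Clifford tori and the Veronese surface. For $m\geq 2$, the constant was replaced by $2n/3$ in the work of Li--Li \cite{L-L} and Chen--Xu \cite{C-X}.

Finer information is carried by the \emph{fundamental matrix} $\big(\tr(A^\a A^\be)\big)$, where $A^1,\dots,A^m$ are the shape operators of an orthonormal normal frame. We write its eigenvalues as $\la_1\geq\cdots\geq\la_m$ and put $\la_\a:=0$ for $\a>m$. Z. Q. Lu \cite{Lu} obtained a common extension of the results above.

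\begin{thm}
If $|B|^2+\la_2\leq n$ on $M$, then $M$ is totally geodesic, a generalized Clifford torus or the Veronese surface.
\end{thm}

Here $|B|^2=\sum_\a\la_\a$. H. Liu and L. Yang discovered that only the first $n$ terms of this sum matter, and that the weaker hypothesis admits the Veronese manifolds of every dimension.

\begin{thm}[Liu--Yang \cite{L-Y}]\label{main1}
Suppose that
\begin{equation}\label{pinch}
\sum_{\a=1}^{\min\{n,m\}}\la_\a+\la_2\leq n
\end{equation}
on $M$. Then either $M$ is totally geodesic, or equality holds in \eqref{pinch} at every point.
\end{thm}

\begin{thm}[Liu--Yang \cite{L-Y,L-Y2}]\label{main2}
Suppose that equality holds in \eqref{pinch} at every point, and let $N:=\frac{(n-1)(n+2)}{2}$. Then $M$ is one of the following:
\begin{itemize}
\item a generalized Clifford torus, with $\la_1\equiv n$ and $\la_2\equiv 0$;
\item a Veronese $n$-manifold, with $\la_1\equiv\cdots\equiv\la_N\equiv\frac{n}{n+1}$ and $\la_{N+1}\equiv 0$.
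\end{itemize}
Conversely, these submanifolds attain equality in \eqref{pinch}.
\end{thm}

\begin{rem}
The two models are described in Section \ref{models}, and are placed in $S^{n+m}$ through a totally geodesic subsphere. The conclusion means that, after an isometry of $S^{n+m}$, the immersion is a Riemannian covering of the model.
\end{rem}

In \cite{L-Y}, Theorem \ref{main1} is derived from a sharpened form of Lu's commutator inequality by letting $p\to\infty$ in an estimate for $\De(\sum_\a\la_\a^p)^{1/p}$. Theorem \ref{main2} is obtained there for $n\leq 3$, through a long analysis of the Codazzi equations. The sequel \cite{L-Y2} treats all $n$. It proves $\n B=0$, invokes Ferus' classification of parallel submanifolds \cite{F}, and computes the fundamental matrices of the classical and exceptional symmetric $R$-spaces and of their products.

This paper gives a shorter proof of both theorems. In place of the fundamental matrix we use the operator
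\begin{equation}\label{T}
TZ:=\sum_\a\lan A^\a,Z\ran A^\a
\end{equation}
on traceless symmetric endomorphisms of the tangent space. It has the same nonzero eigenvalues. Let $V$ be its eigenspace for $\la_1$. In Section \ref{alg} we obtain the commutator estimate by subtracting two rows of an eigenvalue equation. The same computation shows that, in the equality case, $V$ is a line, the space of traceless forms on one plane, or the whole space. This observation is what replaces the theory of symmetric $R$-spaces. In Section \ref{ana} a maximum principle gives Theorem \ref{main1} and shows that $V$ is parallel on an open set. In Section \ref{class} the three possibilities for $V$ lead to a Clifford torus, to a contradiction if $n\geq3$, and to a Veronese manifold.

Several ingredients come from earlier work. Applying Simons' identity to the largest eigenvalue, with the corresponding shape operator diagonalized, is Lu's idea \cite{Lu}. The inequality in Lemma \ref{comm} is that of \cite{L-Y}. Our proof of it uses a known bound for the Laplacian of a weighted graph (cf.\ Rojo \cite{R}). Lemma \ref{max} is an elliptic version of Hamilton's strong maximum principle \cite{H}, with support functions as in Calabi \cite{Ca}. The constancy of $\la_1$, and the use of a parallel eigenvector and the Ricci equation when $\la_1$ is simple, appear in \cite{L-Y2}; here that argument is extended to every multiplicity. The final integration along geodesics follows Str\"ubing \cite{St}. All of these steps are proved below. Apart from textbook material, we quote only Simons' identity \eqref{Simons} and Ky Fan's principle \eqref{Fan}.

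\section{The commutator inequality and its equality case}\label{alg}

\subsection{Notation}

Let $\Sym_n^0$ be the $N$-dimensional space of traceless symmetric $(n\times n)$-matrices. We use the inner product $\lan X,Y\ran=\tr(XY^t)$ on matrices. Fix $A^1,\dots,A^m\in\Sym_n^0$ and define $T$ on $\Sym_n^0$ by \eqref{T}. Let $\la_1\geq\cdots\geq\la_N\geq0$ be its eigenvalues, and note that $N\geq 2n-2\geq n$. Put
\[
V:=\ker(\la_1\Id-T),\qquad \si:=\la_2+\sum_{\a=2}^n\la_\a,\qquad C(Z):=\sum_\a\|[A^\a,Z]\|^2 .
\]
A unit vector $F$ lies in $V$ exactly when $\lan TF,F\ran=\la_1$. We use Ky Fan's principle \cite{Fan} in the following form. If $F_1,\dots,F_k$ are orthonormal, and orthogonal to $j$ orthonormal eigenvectors of $T$ with eigenvalues $\la_1,\dots,\la_j$, then
\begin{equation}\label{Fan}
\sum_{l=1}^k\lan TF_l,F_l\ran\leq\la_{j+1}+\cdots+\la_{j+k}.
\end{equation}

For orthonormal $x,y\in\R^n$, let $x\odot y:=(xy^t+yx^t)/\sqrt2$. Given an orthonormal basis $e_1,\dots,e_n$, the matrices $e_i\odot e_j$ with $i<j$ are orthonormal, and they are orthogonal to every matrix that is diagonal in this basis. Define
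\[
w_{ij}:=\lan T(e_i\odot e_j),e_i\odot e_j\ran=2\sum_\a\lan A^\a e_i,e_j\ran^2\qquad(i\neq j).
\]
If $Z=\mathrm{diag}(\eta_1,\dots,\eta_n)$ in this basis, then
\begin{equation}\label{C}
C(Z)=\sum_{i<j}w_{ij}(\eta_i-\eta_j)^2 .
\end{equation}

\subsection{A lemma on commutators}

\begin{lem}\label{comm}
Let $Z=\mathrm{diag}(\eta_1,\dots,\eta_n)$ be a unit vector in $V$. Then $C(Z)\leq\si$. If equality holds, and $\eta_a=\max_i\eta_i$, $\eta_b=\min_i\eta_i$, then $w_{ab}=\la_2$.
\end{lem}

\begin{proof}
Define a symmetric operator $L$ on $\R^n$ by $(Lu)_i=\sum_{k\neq i}w_{ik}(u_i-u_k)$. It preserves the hyperplane $\sum_iu_i=0$. Let $\mu$ be its largest eigenvalue on this hyperplane. By \eqref{C}, $C(Z)=\lan L\eta,\eta\ran\leq\mu$.

Take any eigenvector $u$ for $\mu$ in the hyperplane, a largest entry $u_a$ and a smallest entry $u_b$. Then $u_a>u_b$, and subtracting row $b$ from row $a$ in $\mu u=Lu$ gives
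\[
\mu(u_a-u_b)=2w_{ab}(u_a-u_b)+\sum_{k\neq a,b}\big(w_{ak}(u_a-u_k)+w_{bk}(u_k-u_b)\big).
\]
The numbers $u_a-u_k$ and $u_k-u_b$ are nonnegative with sum $u_a-u_b$. Hence
\begin{equation}\label{chain}
\mu\leq w_{ab}+\Big(w_{ab}+\sum_{k\neq a,b}\max\{w_{ak},w_{bk}\}\Big)\leq\la_2+(\la_2+\cdots+\la_n)=\si .
\end{equation}
In the second step we applied \eqref{Fan} with $j=1$ and the eigenvector $Z$ twice: to $w_{ab}$, and to the bracket, which is a sum of weights of $n-1$ distinct pairs.

If $C(Z)=\si$, then $\lan L\eta,\eta\ran=\mu=\si$. So we may take $u=\eta$, and equality in \eqref{chain} gives $w_{ab}=\la_2$.
\end{proof}

\subsection{A lemma on the top eigenspace}

For a $2$-plane $D\subset\R^n$, let $\Sym^0(D)$ be the $2$-dimensional space of those elements of $\Sym_n^0$ that vanish on $D^\perp$.

\begin{lem}\label{top}
Suppose that $\dim V\geq2$ and that $C(Z)=\si$ for every unit $Z\in V$.
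\begin{itemize}
\item[(i)] If $\dim V=2$, then $V=\Sym^0(D)$ for some plane $D$. If also $n\geq3$, then $w_{13}=\la_3$ in every orthonormal basis with $e_1,e_2\in D$.
\item[(ii)] If $\dim V\geq3$, then $V=\Sym_n^0$.
\end{itemize}
\end{lem}

\begin{proof}
Call a plane $D$ \emph{good} if $\Sym^0(D)\subset V$. Since $\la_2=\la_1$, Lemma \ref{comm} shows that $x\odot y\in V$ whenever $x,y$ are unit eigenvectors for the largest and the smallest eigenvalue of a unit element of $V$. For $x\odot y$ itself, such eigenvectors are $x'=(x+y)/\sqrt2$ and $y'=(x-y)/\sqrt2$. As $x\odot y$ and $x'\odot y'$ span $\Sym^0(\mathrm{span}\{x,y\})$, we obtain
\begin{equation}\label{good}
x\odot y\in V\quad\Longrightarrow\quad\mathrm{span}\{x,y\}\text{ is good}.
\end{equation}
In particular a good plane exists. This settles $n=2$, so let $n\geq3$.

Let $D$ be any good plane and $e_1,\dots,e_n$ any orthonormal basis with $e_1,e_2\in D$. Then $Z=\mathrm{diag}(1,-1,0,\dots,0)/\sqrt2$ and $e_1\odot e_2$ lie in $V$, and $w_{12}=\la_2$. By \eqref{C}, the equation $C(Z)=\si$ becomes
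\begin{equation}\label{sum}
\sum_{k=3}^n(w_{1k}+w_{2k})=2(\la_3+\cdots+\la_n).
\end{equation}
Apply \eqref{Fan} with $j=2$ and the eigenvectors $Z$, $e_1\odot e_2$. Each of the $2(n-2)$ weights in \eqref{sum} is at most $\la_3$, and their sum is at most
\[
\la_3+\cdots+\la_{2n-2}\leq(\la_3+\cdots+\la_n)+(n-2)\la_n .
\]
Comparison with \eqref{sum} yields $\la_3=\cdots=\la_n$. The weights thus have mean $\la_3$, so all of them equal $\la_3$. This proves (i).

If $\dim V\geq3$, then $w_{13}=\la_3=\la_1$, so $e_1\odot e_k\in V$ for $k=3$, and likewise for all $k\geq2$. By linearity, $e_1\odot y\in V$ for every unit $y\perp e_1$. Since $e_1$ is an arbitrary unit vector of $D$, \eqref{good} shows that every plane sharing a line with a good plane is good. For any two planes there is a plane sharing a line with each. Hence all planes are good, and $V=\Sym_n^0$.
\end{proof}

\section{A maximum principle for minimal submanifolds in $S^{n+m}$}\label{ana}

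\subsection{Simons' identity}

Let $\Sym^0(TM)$ be the bundle of traceless symmetric endomorphisms of $TM$. We regard $B$ as the map from this bundle to the normal bundle given by
\[
B(Z):=\sum_{i,j}Z_{ij}B_{e_ie_j}=\sum_\a\lan A^\a,Z\ran\nu_\a ,
\]
where $\{e_i\}$ and $\{\nu_\a\}$ are orthonormal tangent and normal frames. By minimality its adjoint is $B^t\nu=A^\nu$. So $T=B^tB$ is a smooth tensor, while the fundamental matrix represents $BB^t$. The two have the same nonzero eigenvalues, with multiplicities. The notation of Section \ref{alg} therefore applies at each point, and \eqref{pinch} reads $\la_1+\si\leq n$.

We write $\n$ for all induced connections and $\De=\tr\n^2$. Simons' identity \cite{S}, in the matrix form of \cite{Lu}, states that the $\nu_\a$-component of $\De B$ is
\begin{equation}\label{Simons}
\De A^\a=nA^\a-\sum_\be\lan A^\a,A^\be\ran A^\be-\sum_\be[A^\be,[A^\be,A^\a]].
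\end{equation}
Pairing with $\lan A^\a,Z\ran Z$ and summing over $\a$, we get
\[
\lan(\De B)(Z),B(Z)\ran=n\lan TZ,Z\ran-\|TZ\|^2-\sum_\be\lan[A^\be,TZ],[A^\be,Z]\ran .
\]
For a unit vector $Z\in V$, the product rule for $T=B^tB$ now gives
\begin{equation}\label{Bochner}
\frac12\lan(\De T)Z,Z\ran=\sum_i|(\n_{e_i}B)(Z)|^2+\la_1(n-\la_1-\si)+\la_1\big(\si-C(Z)\big).
\end{equation}

\subsection{The pinching theorem}

Let $r$ be the minimum of $\dim V_x$ over $M$, and let $U:=\{x\in M:\dim V_x=r\}$. The eigenvalues of $T$ are continuous, so the nonempty set $U$ is open.

\begin{lem}\label{max}
Suppose that $\lan(\De T)Z,Z\ran\geq0$ for all $x\in M$ and $Z\in V_x$. Then equality always holds, $\la_1$ is constant, and $V$ is a parallel subbundle over $U$.
\end{lem}

\begin{proof}
Given a unit $Z\in V_x$, extend it near $x$ by parallel transport along the geodesics from $x$, and put $\varphi:=\lan TZ,Z\ran$. This function is smooth, and
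\begin{equation}\label{support}
\varphi\leq\la_1,\qquad\varphi(x)=\la_1(x),\qquad\De\varphi(x)=\lan(\De T)Z,Z\ran(x)\geq0 .
\end{equation}

Suppose that $\min\la_1<c<\max\la_1$ for some $c$. Choose a smooth function $\chi$ of mean value $1$ supported in $\{\la_1<c\}$, and solve $\De h=1-\chi$ on $M$. For small $\varepsilon>0$, the function $\la_1+\varepsilon h$ attains its maximum at a point $x$ with $\la_1(x)>c$. By \eqref{support}, $\varphi+\varepsilon h$ has a local maximum at $x$, while its Laplacian there is at least $\varepsilon$. This is impossible, so $\la_1$ is constant. Each $\varphi$ in \eqref{support} now has a local maximum at its base point, whence $\lan(\De T)Z,Z\ran=0$.

The tensor $Q:=\la_1\Id-T$ is smooth and nonnegative. Over $U$ it has constant rank, so $V=\ker Q$ is a smooth subbundle there. Let $Z$ be a local section of $V$. Differentiating $QZ=0$ gives $(\n_{e_i}Q)Z=-Q\n_{e_i}Z$, and therefore
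\[
0=\lan\De(QZ),Z\ran=\lan(\De Q)Z,Z\ran+2\sum_i\lan\n_{e_i}Z,(\n_{e_i}Q)Z\ran=-2\sum_i\lan Q\n_{e_i}Z,\n_{e_i}Z\ran .
\]
Since $Q\geq0$, each $\n_{e_i}Z$ lies in $\ker Q=V$.
\end{proof}

The next statement contains Theorem \ref{main1}.

\begin{pro}\label{eq}
Assume that \eqref{pinch} holds and that $M$ is not totally geodesic. Then $\la_1$ is a positive constant, $\la_1+\si\equiv n$, and $V$ is parallel over $U$. Moreover, at every point of $M$,
\begin{equation}\label{eq1}
(\n B)(Z)=0\quad\text{and}\quad C(Z)=\si\qquad\text{for all unit }Z\in V.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{pinch} and Lemma \ref{comm}, the three terms on the right of \eqref{Bochner} are nonnegative. So Lemma \ref{max} applies, and all three vanish. The constant $\la_1$ is positive because $B\not\equiv0$.
\end{proof}

\subsection{The Clifford and Veronese models}\label{models}

For $p,q\geq1$ with $p+q=n$, the \emph{generalized Clifford torus} is the hypersurface $S^p(\sqrt{p/n})\times S^q(\sqrt{q/n})$ of $S^{n+1}$. Its principal curvatures are $\sqrt{q/p}$ and $-\sqrt{p/q}$, with multiplicities $p$ and $q$. It is therefore minimal, with $\la_1=n$ and $\la_2=0$.

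The \emph{Veronese $n$-manifold} is the image of
\[
\psi:S^n\to\Sym_{n+1}^0,\qquad\psi(u)=c\Big(uu^t-\frac{1}{n+1}I\Big),\qquad c=\sqrt{\frac{n+1}{n}} .
\]
It is an embedded $\R P^n$ in the unit sphere $S^{n+N}$ of $\Sym_{n+1}^0$. The induced metric is $2c^2$ times the standard one. If $v_1,\dots,v_n$ is a Euclidean orthonormal basis of $u^\perp$, then the vectors $e_i=v_i/(\sqrt2c)$ are orthonormal for the induced metric. Differentiating twice along great circles and polarizing gives
\[
\n d\psi(e_i,e_j)=\frac{1}{2c}\big(v_iv_j^t+v_jv_i^t-2\delta_{ij}uu^t\big).
\]
Its trace over $i=j$ is $-n\psi$, so $\psi$ is minimal in the sphere. For traceless $Z$ we get $B(Z)=c^{-1}\sum_{i,j}Z_{ij}v_iv_j^t$, so $T=\frac{n}{n+1}\Id$.

Both models thus satisfy $\la_1+\si\equiv n$, which is the converse part of Theorem \ref{main2}.

\section{On compact SCDK-ideal manifolds of any dimension}\label{class}

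Assume now that $\la_1+\si\equiv n$; such $M$ are called \emph{SCDK-ideal} in \cite{L-Y}. Then $M$ is not totally geodesic, and Proposition \ref{eq} applies. We first show that, at each point of $U$,
\begin{equation}\label{vanish}
Z=\mathrm{diag}(\eta_1,\dots,\eta_n)\in V,\quad\eta_i\neq\eta_j,\quad e_i\odot e_j\perp V\quad\Longrightarrow\quad w_{ij}=0 .
\end{equation}
The map $B$ is injective on $V$, and \eqref{eq1} gives $\n_X(B(Z))=B(\n_XZ)$ for sections $Z$ of $V$. So $B(V)$ is a parallel subbundle of the normal bundle over $U$, and the normal curvature preserves it. By the Ricci equation, $A^\xi$ commutes with $A^{B(Z)}=\la_1Z$ whenever $\xi\perp B(V)$ and $Z\in V$. Under the hypotheses of \eqref{vanish} we may take $\xi=B(e_i\odot e_j)$, because $\lan\xi,B(Z')\ran=\la_1\lan e_i\odot e_j,Z'\ran=0$ for $Z'\in V$. Since $\eta_i\neq\eta_j$, the $(i,j)$ entry of $A^\xi=T(e_i\odot e_j)$ vanishes. That is, $w_{ij}=0$.

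We shall also use the Gauss equation for the sectional curvature,
\begin{equation}\label{Gauss}
K(e_i,e_j)=1+\lan B_{e_ie_i},B_{e_je_j}\ran-|B_{e_ie_j}|^2 .
\end{equation}
If $D\subset TM$ is a parallel distribution, the curvature tensor preserves $D$, so $K(x,y)=0$ for unit vectors $x\in D$ and $y\perp D$.

\subsection{Case I: $r=1$}

At a point of $U$, let the unit vector $Z$ span $V$. By \eqref{eq1}, Lemma \ref{comm} and \eqref{vanish}, we have $\la_2=w_{ab}=0$ there, so $\la_1=n$. As $\la_1$ is constant and $\la_1+\si\equiv n$, it follows that $\la_1\equiv n$, $\la_2\equiv0$ and $U=M$.

The map $B$ vanishes on the parallel bundle $V^\perp$, hence so does $\n B$. Together with \eqref{eq1}, this gives $\n B\equiv0$.

A local unit section $Z$ of $V$ is parallel, and so are its eigenspaces. With $\nu_1=B(Z)/\sqrt n$, we have $A^1=\sqrt nZ$ and $A^\a=0$ for $\a\geq2$. By \eqref{Gauss}, any two distinct eigenvalues of $A^1$ have product $-1$. Being traceless and nonzero, $A^1$ thus has exactly one positive and one negative eigenvalue, and no kernel. If their multiplicities are $p$ and $q$, then they equal $\sqrt{q/p}$ and $-\sqrt{p/q}$. So, in suitable frames, $B$ has the same coefficients as the second fundamental form of a generalized Clifford torus.

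\subsection{Case II: $r=2$ and $n\geq3$}

By Lemma \ref{top}(i), $V=\Sym^0(D)$ over $U$ for a field of planes $D$. This field is smooth and parallel, since $V$ is and $D$ is the image of any nonzero element of $V$. Hence $K(e_1,e_3)=0$ for an orthonormal basis with $e_1,e_2\in D$.

On the other hand, Lemma \ref{top}(i) and \eqref{vanish}, with $Z=\mathrm{diag}(1,-1,0,\dots,0)$, give $\la_3=w_{13}=0$. So every shape operator lies in $\operatorname{im}B^t=\operatorname{im}T=\Sym^0(D)$ and annihilates $e_3$. Then \eqref{Gauss} gives $K(e_1,e_3)=1$. This case does not occur.

\subsection{Case III: $r\geq3$ or $r=n=2$}

By Lemma \ref{top}, $r=N$. Since $r$ is the minimum of $\dim V$, we have $V=\Sym^0(TM)$ on all of $M$. Therefore $\n B\equiv0$ by \eqref{eq1}, and $\la_1+\si=n$ gives $T=\frac{n}{n+1}\Id$.

Thus $\sqrt{(n+1)/n}\,B$ embeds $\Sym^0(T_xM)$ isometrically in the normal space, and in particular $m\geq N$. Any two such embeddings differ by an orthogonal map of the normal space. So, in suitable frames, $B$ has the same coefficients as the second fundamental form of the Veronese manifold in $S^{n+N}\subset S^{n+m}$.

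\subsection{End of the proof of Theorem \ref{main2}}

We have shown that every compact SCDK-ideal manifold has $\n B\equiv0$. This applies to the models as well. We have also found a model $M'\subset S^{n+m}$, and orthonormal frames $\{e_i,\nu_\a\}$ at points $x\in M$ and $x'\in M'$, in which the coefficients $h_{ij}^\a=\lan B_{e_ie_j},\nu_\a\ran$ agree. After an orthogonal transformation of $\R^{n+m+1}$, the two position vectors and the two frames coincide.

Let $f:M\to\R^{n+m+1}$ be the position vector. Fix $v=\sum_iv_ie_i\in T_xM$, and transport the tangent and normal frames parallelly along $t\mapsto\exp_x(tv)$. Since $\n B=0$, the $h_{ij}^\a$ stay constant, and the Gauss and Weingarten formulas become
\[
\dot f=\sum_iv_ie_i,\qquad
\dot e_i=-v_if+\sum_{j,\a}v_jh_{ij}^\a\nu_\a,\qquad
\dot\nu_\a=-\sum_{i,j}v_jh_{ij}^\a e_i .
\]
The same linear system, with the same initial values, holds along the corresponding geodesic of $M'$. Hence $f(\exp_xv)=\exp^{M'}_{x'}v$ for all $v$. Both exponential maps are onto, so $f(M)=M'$. Finally, $M'$ is embedded and $M$ is compact, so the local isometry $f:M\to M'$ is a Riemannian covering. \qed

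\end{document}
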